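\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On self-similar sets, limit sets, and quasiconformal images of Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 37F10, 30C62; Secondary 28A80, 30F40.}
\footnotetext{\emph{Key words and phrases}: Julia sets, self-similar sets, Kleinian groups, quasiregular maps.}

\begin{abstract}
Let $X$ be a planar self-similar set with the open set condition other than a segment, or the limit set of a geometrically finite Kleinian group other than a circle or the sphere. We show that there is $K>1$ such that no $K$-quasiconformal image of $X$ is the Julia set of a rational function. For Cantor sets this answers two questions of Fletcher and Vellis.
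\end{abstract}

\section{Introduction}

The Julia set $J(f)$ of a rational function $f$ of degree at least two is a compact subset of the Riemann sphere $\Ch$ satisfying $f^{-1}(J(f))=J(f)$. This paper is concerned with how close a Julia set can come to a fractal of one of two other classical kinds: a self-similar set, or the limit set of a Kleinian group. The Hausdorff metric is too weak to detect a difference, since every planar continuum is a limit of Julia sets \cite{BP}. We measure closeness by the dilatation of a quasiconformal map carrying one set onto the other.

For self-similar sets, even exact coincidence has been ruled out only in special cases. Fletcher \cite{F} proved that a Cantor set in $\R$ is not a Julia set if the ratios of the lengths of its gaps form a closed discrete subset of $(0,\infty)$. This applies to the ternary Cantor set $\mathcal C$, but not to self-similar sets with multiplicatively independent contraction ratios. On the other hand, every uniformly perfect and uniformly disconnected compact set in $\Ch$, in particular $\mathcal C$, is a quasiconformal image of a Julia set \cite{FV1}. These results led to the following two questions, which open the list of problems in the survey of Fletcher and Vellis \cite[Section 7]{FV2} (see also \cite{F}).

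\begin{enumerate}
\item Can a self-similar Cantor set with independent ratios, for example the attractor of $x/3$ and $x/4+3/4$, be the Julia set of a rational function?
\item Is $\mathcal C$ the Julia set of uniformly quasiregular maps with dilatation arbitrarily close to one? In particular, is it the image of Julia sets under quasiconformal maps with dilatation arbitrarily close to one?
\end{enumerate}

We answer both questions in the negative, for a much larger class of sets. Let $X\subset\C$ be the attractor of contracting similarities $\phi_1,\dots,\phi_m$, and let $r_*$ be the least of their ratios. For $0<r\le 1$, let $\Phi_r$ be the set of maps which are compositions of the $\phi_i$ and have ratio in $(r_*r,r]$. The \emph{weak separation condition} requires that, for Euclidean discs $\Delta$ of radius $r\le1$, the number
\begin{equation}\label{wsc}
\#\{\phi\in\Phi_r:\ \phi(X)\cap\Delta\ne\emptyset\}
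\end{equation}
be bounded independently of $\Delta$ and $r$. It follows from the open set condition by the usual comparison of areas, and it also allows exact overlaps (see \cite{Ze}).

\begin{theorem}\label{t1}
Let $X\subset\C$ be a self-similar set which satisfies the weak separation condition and is not a segment. Then there exists $K>1$ such that for no $K$-quasiconformal map $\psi:\Ch\to\Ch$ is $\psi(X)$ the Julia set of a rational function.
\end{theorem}

Besides the Cantor sets above, the theorem covers the Sierpi\'nski gasket and carpet and the Koch curve. The exception is necessary, since a segment is the Julia set of a Chebyshev polynomial. Notice that $K$ does not depend on the degree of the rational function.

If $\psi(X)=J(f)$, then $g=\psi^{-1}\circ f\circ\psi$ is a $K^2$-quasiregular map of degree at least two with $g^{-1}(X)=X$. We show that already such a map cannot exist, so that iteration plays no role. The property of $X$ which we use is the following. Let $W$ be a non-empty relatively closed subset of the unit disc $\D$. A \emph{window} of a compact set $Y\subset\Ch$ is a M\"obius transformation $\mu$ such that
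$$\mu(W)=Y\cap\mu(\D).$$
We say that the window lies in a set if $\mu(\D)$ does. A non-empty compact set $X$ is \emph{M\"obius self-similar} if there exist $W$ and $c>0$ such that every spherical disc of radius $r\le 1$ centred on $X$ contains a window of $X$ whose spherical derivative is at least $cr$ throughout $\D$.

\begin{theorem}\label{t2}
Let $X\subset\Ch$ be a perfect, nowhere dense, M\"obius self-similar set, no relatively open subset of which is an arc of a circle. Then there exists $K>1$ such that every $K$-quasiregular map $g:\Ch\to\Ch$ with $g^{-1}(X)=X$ is a homeomorphism.
\end{theorem}

In dimensions three and higher, every non-constant quasiregular map with dilatation close to one is a local homeomorphism \cite{MRV}. Theorem \ref{t2} says that a completely invariant self-similar set has the same effect in dimension two.

The comparison of Julia sets with limit sets of Kleinian groups has been studied extensively. Quasiconformal equivalence was ruled out for various Sierpi\'nski carpets and gaskets (see e.g.\ \cite{BLM}, \cite{LZ}). In general it does occur: this is clear for quasicircles and for Cantor sets, and Luo, Mj and Mukherjee \cite{LMM} showed that $J(z^2-3/4)$ is quasiconformally equivalent to limit sets of geometrically finite groups. Our last result shows that, whatever the topology of the limit set, such an equivalence cannot be nearly conformal.

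\begin{theorem}\label{t3}
Let $\Gamma$ be a non-elementary finitely generated Kleinian group which is geometrically finite or has no parabolic elements. Assume that its limit set $\Lambda$ is neither a circle nor $\Ch$. Then there exists $K>1$ such that every $K$-quasiregular map $g:\Ch\to\Ch$ with $g^{-1}(\Lambda)=\Lambda$ is a homeomorphism which coincides on $\Lambda$ with a M\"obius transformation. In particular, no $\sqrt K$-quasiconformal image of $\Lambda$ is the Julia set of a rational function.
\end{theorem}

Applied to a quasi-Fuchsian group, the theorem shows that the quasicircles which are Julia sets are not dense in the universal Teichm\"uller space. Quasi-Fuchsian groups close to Fuchsian ones also show that $K$ must depend on $\Gamma$. Our proofs use compactness and give no value for $K$. They do not cover self-similar sets without weak separation, and they cover geometrically infinite groups with parabolic elements only under the property stated in Lemma \ref{floyd}.

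The study of local symmetries by means of normal families goes back to Levin \cite{L1}. In particular, we use his principle that symmetries close to the identity force a set to be a union of curves; for attractors of iterated function systems it is developed in \cite{L2}. The rescaling at a point of least injectivity radius is in the spirit of Zalcman's lemma \cite{Za}.

The second section collects facts about sequences of quasiregular maps whose dilatations tend to one. In the third section we show that conformal maps between pieces of blow-ups of a M\"obius self-similar set are M\"obius transformations. The fourth section contains the proofs of Theorems \ref{t1} and \ref{t2}. In the fifth section we treat Kleinian groups, where cusps and degenerate ends require a different argument.

\section{Preliminaries}

We denote by $\sigma$ the chordal metric on $\Ch$, by $B(x,r)$ open chordal discs, and by $\Delta(z,r)$ open Euclidean discs. Lines are regarded as circles. Convergence of maps is locally uniform, and convergence of compact sets is in the Hausdorff metric of $\Ch$. We often write compositions as products.

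A $K$-quasiregular map $g:\Ch\to\Ch$ has the form $g=f\varphi$, where $f$ is a non-constant rational function and $\varphi$ is a $K$-quasiconformal homeomorphism fixing $0,1,\infty$ (see \cite{AIM}). Its \emph{critical points} are the finitely many points at which it is not locally injective. We call a sequence of $K_n$-quasiregular maps $g_n:\Ch\to\Ch$ \emph{almost conformal} if $K_n\to1$. This property is preserved by composition with M\"obius transformations on either side. For such a sequence, $g_n=f_n\varphi_n$ with $\varphi_n\to\id$ uniformly. Therefore the theorems of Montel, Koebe and Hurwitz, applied to $f_n$, give the following statements for a domain $U$.

\begin{itemize}
\item[(M)] If the $g_n$ omit on $U$ three values which converge to distinct limits, then a subsequence converges on $U$ to a holomorphic map $U\to\Ch$.
\item[(K)] If $U$ is a disc and the $g_n$ are injective on $U$, then there are M\"obius transformations $\mu_n$ such that a subsequence of $\mu_ng_n$ converges on $U$ to an injective holomorphic map.
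\item[(H)] Let $g_n\to h$ on $U$, where $h$ is non-constant. If $Y_n\to Y$, $Y'_n\to Y'$ and $g_n^{-1}(Y_n')\cap U=Y_n\cap U$, then $h^{-1}(Y')=Y\cap U$. If $h$ is injective, then on each compact subset of $U$ the maps $g_n$ are injective for large $n$.
\end{itemize}

Of course, (H) also holds for holomorphic maps defined only on $U$.

\begin{lemma}\label{cont}
Let $g_n$ be an almost conformal sequence and $U$ a domain. Assume that every point of $U$ lies in a disc $D\subset U$ such that either $g_n$ is injective on $D$ for all large $n$, or the $g_n$ omit on $D$, for large $n$, three values converging to distinct limits. If $g_n$ converges to a M\"obius transformation $h$ on a non-empty open subset of $U$, then $g_n\to h$ on $U$.
\end{lemma}

\begin{proof}
Let $V$ be the largest open subset of $U$ on which $g_n\to h$. Since $U$ is connected, it is enough to show that a disc $D$ as above which meets $V$ is contained in $V$. By the identity theorem, this will follow if every subsequence of $g_n$ has a further subsequence converging on $D$.

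In the second case this is (M). In the first case we may assume by (K) that $\mu_ng_n\to u$ on $D$, where $u$ is injective. Take distinct points $z_1,z_2,z_3\in D\cap V$. The triples $g_n(z_i)$ and $\mu_ng_n(z_i)$ both converge to triples of distinct points. Hence $\mu_n$ converges to a M\"obius transformation, and $g_n$ converges on $D$.
\end{proof}

\begin{lemma}\label{remov}
Let $g_n$ be an almost conformal sequence, $D$ a disc, and $q\in D$. Assume that $g_n$ converges on $D\setminus\{q\}$ to a M\"obius transformation $h$, and that each $g_n$ has at most one critical point in $D$, of arbitrary multiplicity. Then $g_n\to h$ on $D$.
\end{lemma}

\begin{proof}
Shrinking $D$, we may assume that the $g_n$ are rational, $h=\id$, and $q=0$. Let $\Delta$ be a small disc centred at $0$, and let $g_n$ have $k$ distinct poles in $\Delta$, of total multiplicity $P$. For large $n$, the derivative $g_n'$ is close to $1$ on $\partial\Delta$. Hence it has as many zeros in $\Delta$ as poles, namely $P+k$. Thus the total multiplicity of the critical points in $\Delta$, multiple poles included, is
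$$(P+k)+(P-k)=2P.$$
On the other hand, $g_n(\partial\Delta)$ is a Jordan curve, so by the argument principle $g_n$ takes each value off this curve at most $P+1$ times in $\Delta$. A single critical point therefore has multiplicity at most $P$. It follows that $P=0$, and the maximum principle completes the proof.
\end{proof}

For a quasiregular map $g$, let $\rho_g(x)$ be the supremum of those $r\le2$ for which $g$ is injective on $B(x,r)$, with $\rho_g(x)=0$ if there is no such $r>0$. This function is continuous and vanishes exactly at the critical points.

\begin{lemma}\label{crit}
If $c$ is a critical point of $g$, then there is $\kappa>0$ such that
$$\kappa\,\sigma(x,c)\le\rho_g(x)\le\sigma(x,c)$$
for all $x$ near $c$.
\end{lemma}

\begin{proof}
The second inequality is obvious. The first holds for a rational function, which is a power map in local coordinates. It holds for $g=f\varphi$ because $\varphi$ is quasisymmetric.
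\end{proof}

The next lemma is the version of Levin's principle that we need.

\begin{lemma}\label{flow}
Let $X\subset\Ch$ be compact, let $D\subset\C$ be a disc, and let $t_k\to\id$ be holomorphic maps on $D$ with $t_k^{-1}(X)=X\cap D$. Let $w_k\in X$ be points in a compact subset of $D$ such that $t_k(w_k)\ne w_k$. Then there are positive numbers $r_k\to0$ such that a subsequence of the sets $(X-w_k)/r_k$ converges to a set invariant under a one-parameter group of translations.
\end{lemma}

\begin{proof}
Shrinking $D$, we may assume that $t_k'\to1$ uniformly. Put
$$\delta_k=|t_k(w_k)-w_k|,\qquad \eta_k=\delta_k+\sup_D|t_k'-1|,\qquad r_k=\delta_k/\sqrt{\eta_k}.$$
Then $r_k\le\sqrt{\delta_k}\to0$. In the coordinate $\zeta=(z-w_k)/r_k$, the map $t_k$ becomes
$$T_k(\zeta)=\zeta+\sqrt{\eta_k}\,e_k+E_k(\zeta),\qquad |e_k|=1,\quad |E_k(\zeta)|\le\eta_k|\zeta|,$$
on discs exhausting $\C$. Pass to a subsequence for which $e_k\to e$ and $(X-w_k)/r_k\to Z$. For $\tau>0$, the iterate of $T_k$ of order $\lfloor\tau/\sqrt{\eta_k}\rfloor$ converges to $\zeta+\tau e$, since the accumulated error is $O(\sqrt{\eta_k})$ on bounded sets. By (H), $Z-\tau e=Z$.
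\end{proof}

\section{M\"obius self-similar sets}

We begin by checking that the sets of Theorem \ref{t1} have enough windows. The choice of a disc maximizing \eqref{wsc} is a standard device in the theory of weak separation (see e.g.\ \cite{FL}).

\begin{lemma}\label{ss}
A self-similar set satisfying the weak separation condition is M\"obius self-similar.
\end{lemma}

\begin{proof}
Let $\Delta_0$ be an open disc, of radius $r_0\le1$, for which the number \eqref{wsc} is maximal, and let $\psi_1,\dots,\psi_M$ be the maps counted. Let $\phi$ be a composition of the $\phi_i$, with ratio $t$. The $M$ distinct maps $\phi\psi_j$ belong to $\Phi_{tr_0}$ and are counted for the disc $\phi(\Delta_0)$. By maximality, no other map is counted for this disc. Since $X$ is the union of the sets $\psi(X)$, $\psi\in\Phi_r$, for every $r\le1$, we obtain
$$X\cap\phi(\Delta_0)=\phi(X\cap\Delta_0).$$

Let $a$ be a complex affine map of $\D$ onto $\Delta_0$, and let $W=a^{-1}(X\cap\Delta_0)$. Then $\phi a$ is a window whenever $\phi$ preserves orientation. Given $x\in X$ and $t\le1$, choose $\phi\in\Phi_t$ with $x\in\phi(X)$. If $\phi$ reverses orientation, replace it by $\phi\phi_i$, where $\phi_i$ reverses orientation. The resulting window has derivative comparable to $t$ and lies within distance $O(t)$ of $x$. As $X$ is bounded, this proves the lemma.
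\end{proof}

For the rest of the section, $X$ satisfies the assumptions of Theorem \ref{t2}. Since $W$ is M\"obius equivalent to a relatively open subset of $X$, it is nowhere dense, has no isolated points, and has no relatively open subset which is an arc of a circle.

A \emph{blow-up} is a map of the form $z\mapsto\lambda\,k(z)$, where $k$ is a rotation of the sphere and $\lambda\ge1$. Every M\"obius transformation is a blow-up followed by a rotation. A \emph{tangent set} of $X$ is a limit of sets $\alpha_n(X)$, where the $\alpha_n$ are blow-ups. In particular, $X$ itself is a tangent set, and every limit of M\"obius images of $X$ is a rotated tangent set.

\begin{lemma}\label{tang}
For every $R$ there is $c_R>0$ with the following property. If $Y$ is a tangent set, $y\in Y$, $|y|\le R$, and $0<r\le1$, then $\Delta(y,r)$ contains a window $\mu$ of $Y$ with $|\mu'|\ge c_Rr$ on $\D$.
\end{lemma}

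\begin{proof}
Let $Y=\lim\lambda_nk_n(X)$, and take $y_n\in\lambda_nk_n(X)$ tending to $y$. The sets $k_n(X)$ are M\"obius self-similar with the same $W$ and $c$ as $X$, and the spherical and Euclidean metrics are comparable on $\Delta(0,R+2)$. Hence $\Delta(y_n/\lambda_n,r/(2\lambda_n))$ contains a window of $k_n(X)$ with derivative at least $c_Rr/\lambda_n$ in modulus. Multiplying by $\lambda_n$, we obtain windows $\mu_n$ of $\lambda_nk_n(X)$ lying in $\Delta(y_n,r/2)$, with $|\mu_n'|\ge c_Rr$. A subsequence converges to a M\"obius transformation, which is a window of $Y$ by (H).
\end{proof}

\begin{proposition}\label{rig}
Let $Y$ and $Y'$ be tangent sets of $X$, let $D\subset\C$ be a disc meeting $Y$, and let $h:D\to\Ch$ be an injective holomorphic map with $h^{-1}(Y')=Y\cap D$. Then $h$ is a M\"obius transformation.
\end{proposition}

\begin{proof}
By Lemma \ref{tang}, the set $Y\cap D$ is infinite, so it contains a point $y$ with $h(y)\ne\infty$. Fix $w\in W$. For large $k$, choose a window $\mu_k$ of $Y$ in $\Delta(y,1/k)$ as in Lemma \ref{tang}. By the Koebe theorem, $h\mu_k(\D)$ contains a disc of radius comparable to $1/k$ centred at the point $h\mu_k(w)\in Y'$. In this disc choose a window $\nu_k$ of $Y'$, again as in Lemma \ref{tang}. The maps
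$$s_k=\mu_k^{-1}h^{-1}\nu_k:\ \D\to\D$$
satisfy $s_k^{-1}(W)=W$. It is enough to show that one of them is a M\"obius transformation.

Along a subsequence, $k(\mu_k-y)$ and $k(\nu_k-h(y))$ converge to M\"obius transformations, while the correspondingly rescaled maps $h^{-1}$ converge to a linear map. Hence $s_k$ converges to a M\"obius transformation $s$ with $s(\D)\subset\D$. By (H), a point $z\in\D$ belongs to $W$ if and only if $s(z)$ does. Therefore the maps $t_k=s^{-1}s_k$ tend to the identity and, on any smaller disc containing $w$, preserve both $W$ and its complement for large $k$.

If $t_k=\id$ for some $k$, we are done. Otherwise, since $W$ has no isolated points, there are $w_k\in W$ tending to $w$ with $t_k(w_k)\ne w_k$. Apply Lemma \ref{flow} to a M\"obius image of $X$ whose intersection with $\D$ is $W$. We obtain a rotated tangent set whose intersection with $\C$ is a non-empty union of parallel lines, which we may take to be horizontal. By Lemma \ref{tang}, this set has a window $\mu$ for which $\Delta=\mu(\D)$ is a bounded disc. Thus
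$$\mu(W)=\{z\in\Delta:\ \operatorname{Im}z\in E\},$$
where $E$ is a non-empty subset of the interval $\operatorname{Im}\Delta$. The set $E$ contains no interval, because $W$ is nowhere dense. It has no isolated points, because no relatively open subset of $W$ is an arc of a circle.

The map $S=\mu s_k\mu^{-1}$ sends each horizontal chord contained in $\mu(W)$ to a connected subset of $\mu(W)$, and hence into a horizontal line. Thus $\operatorname{Im}S'$ vanishes on all these chords. Since they accumulate on a chord of $\Delta$, the real analytic function $\operatorname{Im}S'$ vanishes identically. Therefore $S$ is affine, and $s_k$ is a M\"obius transformation.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that there is an almost conformal sequence $g_n$ with $\deg g_n\ge2$ and $g_n^{-1}(X)=X$, and write $\rho_n=\rho_{g_n}$. We will rescale $g_n$ at a place where it fails to be injective, and show that the rescaled maps nevertheless converge to a M\"obius transformation. Passing to a subsequence, we may assume that one of the following cases holds.

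\medskip
\noindent\textbf{Case 1:} $\min_X\rho_n$ is bounded away from zero. Put $\alpha_n=\id$ and $U=\Ch$.

\medskip
\noindent\textbf{Case 2:} $r_n=\min_X\rho_n$ is positive and tends to zero. Let $x_n\in X$ be a point where the minimum is attained, and let $\alpha_n$ be a blow-up sending $x_n$ to $0$ and $B(x_n,r_n)$ onto $\D$. Put $U=\C$.

\medskip
\noindent\textbf{Case 3:} each $g_n$ has a critical point $c_n\in X$. By Lemma \ref{crit},
$$\kappa_n=\liminf_{x\to c_n,\ x\in X\setminus\{c_n\}}\frac{\rho_n(x)}{\sigma(x,c_n)}\in(0,1].$$
Let $N_n$ be a neighbourhood of $c_n$ which contains no other critical point and in which $\rho_n(x)\ge\kappa_n\sigma(x,c_n)/2$ for $x\in X$. Choose $x_n\in X\setminus\{c_n\}$ such that $r_n=\rho_n(x_n)$ satisfies
$$r_n\le2\kappa_n\sigma(x_n,c_n),\qquad r_n<1/n,\qquad B(x_n,nr_n)\subset N_n.$$
Then
\begin{equation}\label{ratio}
\frac{\rho_n(x)}{r_n}\ge\frac{\sigma(x,c_n)}{4\,\sigma(x_n,c_n)},\qquad x\in X\cap N_n.
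\end{equation}
Define $\alpha_n$ as in Case 2. We may assume that $\alpha_n(c_n)\to q\in\Ch\setminus\D$. Put $U=\C\setminus\{q\}$.

\medskip
In each case we may assume that $\alpha_n(X)$ converges to a tangent set $Y$. Every point $y\in Y\cap U$ has a neighbourhood on which $g_n\alpha_n^{-1}$ is injective for all large $n$. In Cases 1 and 2 this is immediate. In Case 3, take $x_n'\in X$ with $\alpha_n(x_n')\to y$. Then $x'_n\in N_n$ for large $n$, and the right side of \eqref{ratio} at $x_n'$ tends to $|y-q|/(4|q|)>0$, or to $1/4$ if $q=\infty$.

Choose a disc $D\subset U\cap\C$ which meets $Y$ and on which $g_n\alpha_n^{-1}$ is injective for large $n$. By (K), along a subsequence the maps
$$G_n=\beta_ng_n\alpha_n^{-1}$$
converge on $D$ to an injective map $h$, for suitable M\"obius transformations $\beta_n$. Since the rotation group is compact, we may assume that the $\beta_n$ are blow-ups and that $\beta_n(X)$ converges to a tangent set $Y'$. By (H), $h^{-1}(Y')=Y\cap D$. Hence $h$ is a M\"obius transformation by Proposition \ref{rig}.

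The set $Y'$ is infinite, since it contains $h(Y\cap D)$. Thus the sets $\beta_n(X)$ contain three points converging to distinct limits, and near any point outside $Y$ the maps $G_n$ omit these points for large $n$. Lemma \ref{cont} now shows that $G_n\to h$ on $U$.

In Case 1, this implies by (H) that $g_n$ is injective for large $n$, a contradiction. In Cases 2 and 3, we have $G_n\to h$ on all of $\C$. Indeed, if $q\in\C$ in Case 3, then Lemma \ref{remov} applies at $q$ by the choice of $N_n$. Hence $G_n$ is injective on $\Delta(0,2)$ for large $n$, which contradicts $\rho_n(x_n)=r_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
A Julia set is infinite, and it is either $\Ch$ or nowhere dense. So we may assume that $X$ is nowhere dense and is not a point. Then $X$ is perfect.

Suppose that a relatively open subset $I$ of $X$ is an arc of a circle. As $I$ contains similar copies of $X$ of different sizes, the circle is a line, and $X$ lies in a line. If $\psi(X)=J(f)$ for a homeomorphism $\psi$, then some iterate of $f$ maps the relatively open set $\psi(I)$ onto $J(f)$. Hence $X$ is connected and is a segment, contrary to the assumption.

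In the remaining case, Theorem \ref{t2} applies to $X$ by Lemma \ref{ss}. Let $K_0$ be the constant which it provides. If $\psi$ is $\sqrt{K_0}$-quasiconformal and $\psi(X)=J(f)$, then $g=\psi^{-1}f\psi$ is a $K_0$-quasiregular map of degree at least two with $g^{-1}(X)=X$, which is impossible.
\end{proof}

\section{Limit sets of Kleinian groups}

Throughout this section $\Gamma$ and $\Lambda$ are as in Theorem \ref{t3}, and $\Omega=\Ch\setminus\Lambda$. The set $\Lambda$ is perfect and nowhere dense. For general facts on Kleinian groups we refer to \cite{Ma}.

If $\Gamma$ is not convex cocompact, a limit of blow-ups of $\Lambda$ can be a circle or the whole sphere, and the analogue of Proposition \ref{rig} fails. We therefore examine $g$ only at the places and scales given by an orbit of $\Gamma$, and connect them through the Cayley graph.

\subsection{Local symmetries of $\Lambda$}

Let $\Gamma^*$ be the group of all M\"obius transformations preserving $\Lambda$. This group is discrete. Indeed, it is closed, and its identity component is normalized by $\Gamma$. A non-trivial connected subgroup of $\mathrm{PSL}_2(\C)$ with non-elementary normalizer is either the whole group or a conjugate of $\mathrm{PSL}_2(\R)$, and then $\Lambda$ would be $\Ch$ or a circle.

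\begin{lemma}\label{disc}
Let $D$ be a disc meeting $\Lambda$, and let $t_k\to\id$ be holomorphic maps on $D$ with $t_k^{-1}(\Lambda)=\Lambda\cap D$. Then $t_k=\id$ for large $k$.
\end{lemma}

\begin{proof}
We may assume that $D\subset\C$. Choose a Schottky subgroup $\Gamma_0\subset\Gamma$ whose limit set $E$ lies in $D$. Suppose that $t_k\ne\id$ along a subsequence. Since $E$ is perfect, $t_k$ moves a point $w_k\in E$. Lemma \ref{flow} gives maps $A_k(z)=(z-w_k)/r_k$ such that $A_k(\Lambda)$ converges to a set $Z$ invariant under a one-parameter group.

As $\Gamma_0$ is convex cocompact, the points $(w_k,r_k)$ of the upper half-space stay at bounded hyperbolic distance from an orbit of $\Gamma_0$. Hence there are $\gamma_k\in\Gamma_0$ such that a subsequence of $A_k\gamma_k$ converges to a M\"obius transformation. Thus $Z$ is a M\"obius image of $\Lambda$, contrary to the discreteness of $\Gamma^*$.
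\end{proof}

We will use the Ahlfors finiteness theorem \cite{A}: the quotient $\Omega/\Gamma$ is a finite union of hyperbolic orbifolds of finite area, and their cusps correspond to parabolic elements of $\Gamma$.

\begin{lemma}\label{thick}
Let $\mu_n$ be M\"obius transformations with $\mu_n(\Lambda)\to Y$. Assume that there is an injective holomorphic map $u$ on a disc $D$ meeting $\Lambda$ such that $u^{-1}(Y)=\Lambda\cap D$. Then there are $\gamma_n\in\Gamma$ such that a subsequence of $\mu_n\gamma_n$ converges to a M\"obius transformation.
\end{lemma}

\begin{proof}
Choose $a\in u(D\setminus\Lambda)$. For large $n$, the sets $\mu_n(\Omega)$ contain a fixed disc about $a$ and omit three points converging to distinct limits. Hence the densities of their hyperbolic metrics with respect to the spherical metric are uniformly bounded below everywhere, and uniformly bounded above on a smaller disc $B$ about $a$. Put $z_n=\mu_n^{-1}(a)$.

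Suppose that the images of $z_n$ leave every compact subset of $\Omega/\Gamma$. Then they go out cusps, and so do the images of the sets $\mu_n^{-1}(B)$, which have bounded hyperbolic diameter. Thus there are parabolic elements $\pi_n\in\Gamma$ whose hyperbolic displacement on $\mu_n^{-1}(B)$ tends to zero. The transformations $\mu_n\pi_n\mu_n^{-1}$ are non-trivial, preserve $\mu_n(\Lambda)$, and tend to the identity on $B$, hence on $\Ch$. Along a subsequence, suitable powers of them converge to the elements of a non-trivial one-parameter group preserving $Y$. Conjugating elements of this group close to the identity by $u$, we contradict Lemma \ref{disc}.

We may therefore assume that $z_n=\gamma_n(z_n')$ with $\gamma_n\in\Gamma$ and $z_n'\to z'\in\Omega$. By Montel's theorem, the maps $\mu_n\gamma_n$ form a normal family near $z'$. They are hyperbolic isometries of $\Omega$ onto $\mu_n(\Omega)$ sending $z_n'$ to $a$, so their spherical derivatives at $z_n'$ are bounded below. Hence a subsequence has a non-constant limit, which is a M\"obius transformation.
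\end{proof}

\begin{proposition}\label{krig}
Let $g_n$ be an almost conformal sequence with $g_n^{-1}(\Lambda)=\Lambda$, and assume that the $g_n$ are injective on a disc $D$ meeting $\Lambda$. Then there are $\theta_n\in\Gamma^*$ such that a subsequence of $\theta_n^{-1}g_n$ converges to the identity on $D$.
\end{proposition}

\begin{proof}
By (K), (H) and Lemma \ref{thick}, there are $\gamma_n\in\Gamma$ such that a subsequence of $\gamma_n^{-1}g_n$ converges on $D$ to an injective holomorphic map $u$ with $u^{-1}(\Lambda)=\Lambda\cap D$. It remains to show that $u\in\Gamma^*$.

Choose a loxodromic element $\ell\in\Gamma$ with attracting fixed point in $D$. In a coordinate in which $\ell$ is linear and this point is $0$, we see by differentiating $u$ at $0$ that there are M\"obius transformations $M_k$ with $M_ku\ell^k\to\id$ on $\C$. By (H), $M_k(\Lambda)\to\Lambda$. By Lemma \ref{thick}, we may assume that $M_k\gamma_k'\to\nu$ for some $\gamma_k'\in\Gamma$, and then $\nu\in\Gamma^*$. The maps
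$$\nu\,(\gamma_k')^{-1}u\ell^k=\nu\,(M_k\gamma_k')^{-1}M_ku\ell^k$$
tend to the identity, so they equal the identity for large $k$ by Lemma \ref{disc}. Thus $u\in\Gamma^*$.
\end{proof}

\subsection{Regular elements}

From now on we identify $\Ch$ with the boundary of the unit ball in $\R^3$. The ball carries the hyperbolic metric $d$, its centre is $o$, and $|\cdot|$ denotes the Euclidean norm. We recall two standard estimates. For $\gamma\in\Gamma$ and $z$ in the closed ball,
\begin{equation}\label{contr}
|\gamma z-\gamma o|\le\frac{2(1-|\gamma o|)}{|z-\gamma^{-1}o|}.
\end{equation}
For points of the open ball with $|y-y'|\ge\eta$,
\begin{equation}\label{grom}
d(y,y')\ge d(o,y)+d(o,y')-C(\eta).
\end{equation}
Fix a finite symmetric generating set $S$ of $\Gamma$, and let $\|\gamma\|$ denote the word length. The following lemma is the only place where we use that $\Gamma$ is geometrically finite or has no parabolic elements.

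\begin{lemma}\label{floyd}
For every $\eta>0$ there is $R$ such that, for every geodesic path $1=\beta_0,\beta_1,\dots,\beta_k$ in the Cayley graph with $k\ge R$, the set $\{\beta_Ro,\dots,\beta_ko\}$ has Euclidean diameter less than $\eta$.
\end{lemma}

\begin{proof}
For geometrically finite groups, Floyd \cite{Fl} proved that $d(o,\gamma o)\ge2\log\|\gamma\|-C$ for $\gamma\neq1$. Hence $|\beta_jo-\beta_{j+1}o|=O(j^{-2})$, and the diameter is $O(1/R)$.

If $\Gamma$ has no parabolic elements, then it is word hyperbolic, and by the theorem of Mj \cite{Mj} the map $\gamma\mapsto\gamma o$ extends continuously from the Gromov compactification of $\Gamma$ to the closed ball. The sets $\{\beta_R,\dots,\beta_k\}$ become uniformly small in this compactification as $R\to\infty$, so the lemma follows from uniform continuity.

Both cited statements pass from a torsion-free subgroup of finite index to $\Gamma$.
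\end{proof}

For $\gamma\in\Gamma$, let $\xi(\gamma)$ be a point of $\Ch$ nearest to $\gamma^{-1}o$, and put
$$D(\gamma)=\{z\in\Ch:\sigma(z,\xi(\gamma))>\delta\},\qquad C(\gamma)=\{z\in\Ch:\sigma(z,\xi(\gamma))\ge2\delta\}.$$
Here $\delta>0$ is fixed so small that $\operatorname{diam}\Lambda>4\delta$ and that, for all $\gamma\in\Gamma$ and $s\in S$, the set $C(\gamma)\cap s(C(\gamma s))$ contains a disc of radius $\delta$. By \eqref{contr},
\begin{equation}\label{small}
|\gamma z-\gamma o|\le4(1-|\gamma o|)/\delta,\qquad z\in D(\gamma).
\end{equation}
We say that $\gamma$ is \emph{regular} for a map $g$ if $g\gamma$ is injective on $D(\gamma)$.

\begin{lemma}\label{label}
There is $K_1>1$ such that, for every $K_1$-quasiregular map $g$ with $g^{-1}(\Lambda)=\Lambda$, one can assign to each regular $\gamma$ an element $\theta_g(\gamma)\in\Gamma^*$ with the following properties.
\begin{itemize}
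\item[(a)] If $\gamma$ and $\gamma s$ are regular, where $s\in S$, then $\theta_g(\gamma)=\theta_g(\gamma s)$.
\item[(b)] If the $\gamma_k$ are regular, $\theta_g(\gamma_k)=\theta$ for all $k$, and $\gamma_ko\to x\in\Lambda$, then $g(x)=\theta(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\varepsilon<\delta$. If $K_1$ is close enough to $1$, then for each regular $\gamma$ there is $\theta\in\Gamma^*$ such that
\begin{equation}\label{close}
\sigma(\gamma^{-1}\theta^{-1}g\gamma(z),z)<\varepsilon,\qquad z\in C(\gamma).
\end{equation}
Indeed, otherwise there would be an almost conformal sequence $g_n$ and regular elements $\gamma_n$ violating this, with $\xi(\gamma_n)\to\xi$. This contradicts Proposition \ref{krig}, applied to $\gamma_n^{-1}g_n\gamma_n$ on the disc $\{\sigma(z,\xi)>3\delta/2\}$. Let $\theta_g(\gamma)$ be any element satisfying \eqref{close}.

To prove (a), let $\theta=\theta_g(\gamma)$ and $\theta'=\theta_g(\gamma s)$. On a disc of radius $\delta$ in $C(\gamma)\cap s(C(\gamma s))$, both $\gamma^{-1}\theta^{-1}g\gamma$ and $\gamma^{-1}(\theta')^{-1}g\gamma$ are $O(\varepsilon)$-close to the identity, with a constant depending only on $S$. Hence the element $\gamma^{-1}(\theta')^{-1}\theta\gamma$ of $\Gamma^*$ moves three uniformly separated points by $O(\varepsilon)$. Since $\Gamma^*$ is discrete, this element is trivial if $\varepsilon$ was chosen small enough.

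To prove (b), take $z_k\in C(\gamma_k)$. By \eqref{close}, $\theta^{-1}g(\gamma_kz_k)=\gamma_kz_k'$ with $z_k'\in D(\gamma_k)$. By \eqref{small}, both $\gamma_kz_k$ and $\gamma_kz_k'$ tend to $x$. Hence $\theta^{-1}g(x)=x$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

It is enough to show that all elements of $\Gamma$ are regular for $g$ when $K$ is close to $1$. Indeed, $\theta_g$ is then constant by Lemma \ref{label}(a), and $g$ coincides on $\Lambda$ with a M\"obius transformation by Lemma \ref{label}(b). Since $g^{-1}(\Lambda)=\Lambda$, every point of the infinite set $\Lambda$ then has exactly one preimage, so $\deg g=1$.

Suppose therefore that $g_n$ is an almost conformal sequence with $g_n^{-1}(\Lambda)=\Lambda$, and that each $g_n$ has an irregular element. We may assume that Lemma \ref{label} applies to all $g_n$.

\medskip
\noindent\textbf{Step 1: choice of an irregular element.} Passing to a subsequence, we may assume that the set of irregular elements is finite for all $n$, or infinite for all $n$.

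In the first case, choose an irregular element $\gamma_n$ with $d(o,\gamma_no)$ maximal, and put $L_n=\{o\}$.

In the second case, the points $\gamma o$ with $\gamma$ irregular accumulate at some $c_n\in\Lambda$. By \eqref{small}, $c_n$ is a critical point of $g_n$. By \eqref{small} and Lemma \ref{crit}, those of these points which lie near $c_n$ satisfy $|\gamma o-c_n|=O(1-|\gamma o|)$, with a constant depending on $n$. Hence they stay at bounded distance from the geodesic ray $L_n$ joining $o$ to $c_n$. Let $A_n$ be the upper limit of $d(\gamma o,L_n)$ as $\gamma o\to c_n$ with $\gamma$ irregular. Choose a neighbourhood $N_n$ of $c_n$ in the closed ball which contains no other critical point, and such that
$$d(\gamma o,L_n)\le A_n+1\quad\text{whenever $\gamma$ is irregular and $\gamma o\in N_n$}.$$
Then choose an irregular $\gamma_n$ with $d(\gamma_no,L_n)\ge A_n-1$. By \eqref{contr}, we can take $\gamma_no$ so close to $c_n$ that $1-|\gamma_no|<1/n$ and
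\begin{equation}\label{into}
\gamma_nz\in N_n\quad\text{whenever}\quad|z-\gamma_n^{-1}o|\ge1/n.
\end{equation}

In both cases we may assume that $\gamma_n^{-1}o$ converges to a point $p$ of the closed ball. In the first case put $q=p$. In the second we may assume that $\gamma_n^{-1}c_n\to q$. The sets $\gamma_n^{-1}(L_n)$ accumulate at no point of $\Ch\setminus\{p,q\}$. We claim the following.

\begin{itemize}
\item[$(*)$] Every $x\in\Lambda\setminus\{p,q\}$ has a neighbourhood $V$ in the closed ball such that, for all large $n$, all elements $\gamma_n\gamma$ with $\gamma o\in V$ are regular for $g_n$.
\end{itemize}

Indeed, if $\gamma o$ is close enough to $x$ and $n$ is large, then \eqref{grom} gives
$$d(\gamma_n\gamma o,L_n)=d(\gamma o,\gamma_n^{-1}(L_n))>d(o,\gamma_n^{-1}(L_n))+2=d(\gamma_no,L_n)+2.$$
In the first case, $\gamma_n\gamma$ is regular by the maximality of $\gamma_n$. In the second, it is regular because $\gamma_n\gamma o\in N_n$ by \eqref{into}, while $d(\gamma_n\gamma o,L_n)>A_n+1$.

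\medskip
\noindent\textbf{Step 2: the maps $G_n=g_n\gamma_n$ are piecewise M\"obius on $\Lambda$.} Let $x$ and $V$ be as in $(*)$. Choose $\eta>0$ such that $V$ contains all points of the closed ball within distance $3\eta$ of $x$, and such that $\Lambda\setminus B(x,\eta)$ is infinite. Put $B=B(x,\eta)$, and take $R$ from Lemma \ref{floyd}.

For $\beta\in\Gamma$ with $\|\beta\|=R$, consider all $\gamma$ which can be joined to $1$ by a geodesic path through $\beta$. Let $\Lambda_\beta$ be the set of accumulation points in $B$ of the corresponding points $\gamma o$. The finitely many sets $\Lambda_\beta$ are closed in $B$, cover $\Lambda\cap B$, and do not depend on $n$.

If $\gamma$ is such an element and $\gamma o$ is close to a point of $\Lambda_\beta$, then by Lemma \ref{floyd} the orbit points along the path from $\beta$ to $\gamma$ all lie in $V$. By $(*)$ and Lemma \ref{label}(a), for large $n$ we have $\theta_{g_n}(\gamma_n\gamma)=\theta_{g_n}(\gamma_n\beta)$. By Lemma \ref{label}(b), on each non-empty $\Lambda_\beta$ the map $G_n$ coincides with the element $\theta_{g_n}(\gamma_n\beta)\gamma_n$ of $\Gamma^*$.

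Cover $\Lambda\setminus\{p,q\}$ by a countable family of such discs $B$ which is locally finite in $\Ch\setminus\{p,q\}$. By a diagonal argument, we may assume that for each $B$ the equalities among the finitely many elements $\theta_{g_n}(\gamma_n\beta)\gamma_n$ are the same for all large $n$. Merge the sets $\Lambda_\beta$ corresponding to equal elements. In this way $\Lambda\cap B$ becomes a finite union of relatively closed \emph{pieces} $P$, and for large $n$
$$G_n=\chi_{n,P}\quad\text{on }P,$$
where the elements $\chi_{n,P}\in\Gamma^*$ are distinct for distinct pieces of $B$. Distinct M\"obius transformations agree in at most two points, so two distinct pieces of $B$ have at most two common points. Let $Z$ be the set of all these common points, for all discs $B$ of the cover. Then
$$U=\Ch\setminus(Z\cup\{p,q\})$$
is the complement of a closed countable set, and hence is a domain.

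\medskip
\noindent\textbf{Step 3: convergence.} A point $y\in\Lambda\cap U$ lies in a disc $D\subset B\cap U$ for which $\Lambda\cap D$ is contained in a single piece $P$. The map $\chi_{n,P}^{-1}G_n$ is the identity on $\Lambda\cap D$ and sends $D\setminus\Lambda$ into $\Omega$. So on $D$ it omits the infinite set $\Lambda\setminus D$. By (M) and the identity theorem,
\begin{equation}\label{loc}
\chi_{n,P}^{-1}G_n\to\id\quad\text{on }D.
\end{equation}
In particular, $G_n$ is injective on a fixed neighbourhood of $y$ for large $n$.

Composing $G_n$ on the left with elements of $\Gamma^*$, and changing the $\chi_{n,P}$ accordingly, we may assume that $G_n\to\id$ on one such disc. Since $G_n$ omits $\Lambda$ on $\Omega$, Lemma \ref{cont} shows that $G_n\to\id$ on $U$.

It follows from \eqref{loc} that $\chi_{n,P}\to\id$ for every piece $P$ meeting $U$. By discreteness, $\chi_{n,P}=\id$ for large $n$. As $\Lambda\cap U$ is dense in $\Lambda$, we conclude that for each disc $B$ of the cover, $G_n$ is the identity on $\Lambda\cap B$ for large $n$. The argument used for \eqref{loc} now gives $G_n\to\id$ on $B$. Thus $G_n\to\id$ on $\Ch\setminus\{p,q\}$.

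If $q\ne p$, then we are in the second case of Step 1. By \eqref{into}, $G_n$ has at most one critical point in a fixed disc about $q$ for large $n$, so Lemma \ref{remov} applies. Hence in all cases $G_n\to\id$ on $\Ch\setminus\{p\}$.

For large $n$, the sets $D(\gamma_n)$ lie in a fixed compact subset of $\Ch\setminus\{p\}$. By (H), $G_n$ is then injective on $D(\gamma_n)$. This means that $\gamma_n$ is regular for $g_n$, contrary to its choice. \qed

\end{document}
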